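\documentclass[reqno,twoside]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{enumerate}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hyp}[theorem]{Hypothesis}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Sp}{{\mathcal S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{{\rm dist}}
\numberwithin{equation}{section}

\begin{document}

\title[Time crystals in periodically forced Langevin lattices]{Discrete time crystals in periodically forced Langevin lattices at positive temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study lattices of identical oscillators with nearest neighbor springs, driven by a uniform sinusoidal force and coupled to a Langevin heat bath. In every dimension and for every $n\ge 2$ we construct a pinning potential such that, in an interval of positive temperatures, the lattice oscillates forever with $n$ times the period of the force. The oscillation survives all small disturbing forces, and it disappears at high temperature. The proof rests on the error estimate for Langevin simulations of cellular automata asked for by Machado, Zhuang, Yao and Zaletel, which we establish for these lattices.
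\end{abstract}

\maketitle

\section{Introduction}

We deal with the infinite system of Langevin equations
\begin{equation}
\label{L}
\left\{\begin{array}{l}
dq_x=p_x\,dt,\\[1mm]
dp_x=\big(-\gamma p_x-V'(q_x)+\Sp_x(q)+F(t)\big)dt+\sqrt{2\gamma T}\,dB_x,
\end{array}\right.\qquad x\in\Z^d,
\end{equation}
where $q_x,p_x\in\R$, the $B_x$ are independent Brownian motions, and
\[
\Sp_x(q)=\sum_{j=1}^d\big(W'(q_{x+e_j}-q_x)-W'(q_x-q_{x-e_j})\big),\qquad F(t)=F_0\cos(2\pi t+\varphi_0).
\]
It describes identical particles in a pinning potential $V$, joined by springs with potential $W$, in contact with a heat bath with friction $\gamma$ and temperature $T>0$. Only the uniform force $F$ depends on time, and its period is our time unit.

A family of probability measures $\{\mu_t\}$ is an \emph{evolution system of measures} if the dynamics carries $\mu_s$ to $\mu_t$ for $s<t$. For finitely many confined oscillators the noise makes the period map irreducible and aperiodic, so that every evolution system with integer period has period $1$. In infinite volume this argument fails. If the lattice keeps oscillating with period $n\ge2$, and does so in a stable way, it is called a \emph{discrete time crystal}.

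For noisy cellular automata such behavior is well known \cite{BGHJM}. It follows from the stability theorems of Toom \cite{Toom} for $d\ge2$ and of G\'acs \cite{G86,G01} for $d=1$. These theorems require that the space-time points where the rule is violated satisfy
\begin{equation}
\label{err}
\PP(\mbox{every point of $\Lambda$ is an error})\le\eps^{|\Lambda|}
\end{equation}
for all finite sets $\Lambda$, with $\eps$ small. Toom's mechanism has been carried over to coupled map lattices \cite{GM}, to noisy quantum spins \cite{MRP} and, recently, to many-body Brownian pumps and ratchets \cite{SLK}.

Less is known for Langevin dynamics. Yao, Nayak, Balents and Zaletel \cite{YNBZ} studied a parametrically driven chain, and found subharmonic oscillations with a long but finite lifetime. Machado, Zhuang, Yao and Zaletel \cite{MZYZ} then asked whether an infinite lifetime is possible for locally interacting particles in an equilibrium bath. They argued that it is, by simulating an automaton with two oscillators per site and with interactions that are switched on and off in four steps. They gave numerical evidence that the errors of the simulation obey \eqref{err}, with $\eps\to0$ as $T\to0$, and they left a rigorous proof of this bound as an open question. To our knowledge, the existence of a time crystal for Langevin dynamics has remained unproved.

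In this paper we prove it, for the simpler systems \eqref{L}. We assume that the spring force and its derivative are bounded, and that $W''(0)W'''(0)\ne0$. Given $d\ge1$, $n\ge2$, $\delta\in(0,1/2)$ and a large enough friction, we find $V$, $F$ and pairwise disjoint compact subsets $\D_0,\ldots,\D_{n-1}$ of the phase plane such that
\begin{equation}
\label{main}
\PP\big((q_x(m),p_x(m))\in\D_{m\,{\rm mod}\,n}\big)\ge1-\delta,\qquad x\in\Z^d,\;\, m=0,1,2,\ldots
\end{equation}
This holds for all $T$ in an interval $[T_1,T_0]$, whose ratio $T_0/T_1$ may be prescribed, and for all initial data in a product of sets with nonempty interior. It remains true if arbitrary small forces, neither periodic nor translation invariant, are added to the equation. Thus the time crystal is absolutely stable, in the terminology of \cite{MZYZ}. See Theorem \ref{Th:crystal}. For the same $V$ and $F$ and for large $T$, Theorem \ref{Th:high} shows that there is a unique periodic evolution system of measures, which has period $1$. Hence there is a transition in the temperature.

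We obtain \eqref{main} from Theorem \ref{Th:sim}, which says that \eqref{L} simulates cellular automata with errors satisfying \eqref{err}, for any prescribed $\eps$. The construction has three ingredients. First, during one period the springs displace each particle by a small amount, from which the states of its neighbors can be read. Second, a sinusoidal force of large amplitude brings the particles, once per period and for a very short time, to a region where $V$ is not quadratic. The impulse they receive there is an Abel transform of the potential. By Abel's inversion formula it can be any smooth compactly supported function of the position, and we use it to write the new state.

The third ingredient concerns the main obstacle to \eqref{err}. A continuous flow cannot always take a discrete decision (see \cite{Lamport}). After an error a particle may be left near a threshold, its next state is then ambiguous, and the ambiguity may spread with no further help from the noise. Large deviation estimates do not control this. We use the noise itself to keep the particles away from the thresholds: in a time $h$ it moves a particle by an amount of order $h^{3/2}$, whereas the springs contribute only $O(h^2)$. The obstacle is real. In Proposition \ref{Pr:floor} we show that, for fixed $V$ and $F$ and for a rule without constant fixed configurations, the best constant $\eps$ in \eqref{err} does \emph{not} tend to $0$ with $T$.

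Our potentials are designed for the purpose, they depend on $T_1$, and the amplitude $F_0$ is large. We make no claim about the particular potentials used in the simulations of \cite{YNBZ,MZYZ}. Some examples of springs, and a version of the result for arbitrary friction, are given in the last section.

\subsection*{Notations}
We denote by $e_1,\ldots,e_d$ the canonical basis of $\Z^d$, and we set $N(x)=\{x,x\pm e_1,\ldots,x\pm e_d\}$. The cardinality of a finite set $\Lambda$ is $|\Lambda|$. For $z=(v,r)\in\R^2$ we set $\|z\|=\max\{|v|,|r|\}$. The space $(\R^2)^{\Z^d}$ is endowed with the product topology. All processes are adapted to a filtration $(\F_t)$ such that the increments of $(B_x)_{x\in\Z^d}$ after time $t$ are independent of $\F_t$.

\section{Preliminaries}

\subsection{General properties of the equation}

\begin{hyp}
\label{hyp1}
\begin{enumerate}[\rm (i)]
\item $W\in C^\infty(\R)$, and $W'$, $W''$ are bounded.
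\item $W''(0)\neq0$ and $W'''(0)\ne0$.
\end{enumerate}
\end{hyp}

The potentials and the forces that we construct belong to the following class.

\begin{hyp}
\label{hyp2}
We have $\gamma\ge3$, $F(t)=F_0\cos(2\pi t+\varphi_0)$ and
\[
V(q)=\frac{\gamma-1}{2}\,q^2+U(q),
\]
where $U\in C^\infty(\R)$ and $U'(q)$, $U''(q)$ vanish as $|q|\to\infty$.
\end{hyp}

We set
\[
L=\|W''\|_\infty,\quad M=2d\|W'\|_\infty+1,\quad \lambda=\gamma-1,\quad \beta=\gamma-2,\quad \nu=\frac{\sqrt{2\gamma T}}{\beta}.
\]
Note that
\begin{equation}
\label{lip}
|\Sp_x(q)-\Sp_x(q')|\le L\sum_{x'\in N(x)\setminus\{x\}}\big(|q_{x'}-q'_{x'}|+|q_x-q'_x|\big).
\end{equation}

For $\kappa\in[0,1]$, a \emph{$\kappa$-disturbed solution} is a continuous adapted process that satisfies \eqref{L} with $\Sp_x(q)$ replaced by
\[
G_x(t)=\Sp_x(q(t))+\Pi_x(t),
\]
where the $\Pi_x$ are progressively measurable and $|\Pi_x|\le\kappa$. In particular, $|G_x|\le M$.

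It is convenient to diagonalize the linear part of the equation. Let $X$ be the sinusoidal solution of $\ddot X+\gamma\dot X+\lambda X=F$, and set
\[
y_x=q_x-X,\qquad v_x=\frac{\lambda y_x+\dot y_x}{\beta},\qquad r_x=-\frac{y_x+\dot y_x}{\beta},\qquad z_x=(v_x,r_x).
\]
Then $y_x=v_x+r_x$, $\dot y_x=-v_x-\lambda r_x$ and $\Sp_x(q)=\Sp_x(y)$. At integer times $z_x$ and $(q_x,p_x)$ are related by one and the same affine bijection, so we describe the state through $z$. The equation becomes
\begin{equation}
\label{mild}
\begin{aligned}
v_x(t)&=e^{-t}v_x(0)+\frac1\beta\int_0^te^{-(t-\tau)}H_x(\tau)\,d\tau+N^1_x(t),\\
r_x(t)&=e^{-\lambda t}r_x(0)-\frac1\beta\int_0^te^{-\lambda(t-\tau)}H_x(\tau)\,d\tau-N^\lambda_x(t),
\end{aligned}
\end{equation}
where $H_x=G_x-U'(q_x)$ and $N^c_x(t)=\nu\int_0^te^{-c(t-\tau)}dB_x(\tau)$. We measure the noise in the period $[m,m+1]$ by
\[
\xi_{x,m}=\nu\sup_{0\le t\le1}|B_x(m+t)-B_x(m)|.
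\]
These variables are independent and identically distributed. Integrating by parts we get
\begin{equation}
\label{noise}
|N^c_x(t)|\le2\xi_{x,0},\qquad 0\le t\le1,\;\,c\in\{1,\lambda\}.
\end{equation}

\begin{lemma}
\label{Le:wp}
Let Hypotheses \ref{hyp1}(i) and \ref{hyp2} hold. For every initial datum in $(\R^2)^{\Z^d}$, problem \eqref{L} has a unique solution. The solutions form a Feller Markov process with $1$-periodic transition probabilities, and
\begin{equation}
\label{moment}
\E\|z_x(t)\|\le e^{-t}\|z_x(0)\|+C,\qquad x\in\Z^d,\;\,t\ge0,
\end{equation}
with $C$ independent of the datum.
\end{lemma}
\begin{proof}
We take as unknowns the Lebesgue integrals in \eqref{mild}. Since $H_x$ is a bounded Lipschitz function of $(q_{x'})_{x'\in N(x)}$, uniformly in $x$, the Picard iterates converge to the unique solution. On bounded time intervals the convergence is uniform with respect to $x$, to the datum and to the noise. At a given site each iterate depends continuously on finitely many coordinates of the datum, and this gives the Feller property. The Markov property and periodicity follow from uniqueness, and \eqref{moment} follows from \eqref{mild}.
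\end{proof}

\subsection{Cellular automata}

Let $S$ be a finite alphabet with at least two symbols. A \emph{pattern} is an element $\omega$ of $S^{N(0)}$, and $\omega_0$ is its center. A \emph{rule} is a map $\phi$ from patterns to $S$. It acts on configurations $\sigma\in S^{\Z^d}$ by $\phi(\sigma)_x=\phi((\sigma_{x+e})_{e\in N(0)})$.

Two patterns are \emph{equivalent} if one is obtained from the other by permuting the entries at $e_1,\ldots,e_d$ and, separately, those at $-e_1,\ldots,-e_d$. A rule is \emph{admissible} if it takes the same value on equivalent patterns. For $d=1$ every rule is admissible.

Given random configurations $\sigma(m)$, $m\ge0$, a point $(x,m)$ with $m\ge1$ is an \emph{error} if $\sigma_x(m)\ne\phi(\sigma(m-1))_x$. We call $\sigma$ an \emph{$\eps$-perturbation} of $\phi$ if \eqref{err} holds for every finite set $\Lambda$. No Markov property is required.

We shall use two classical results. The first one is \cite[Thms.~5, 6]{Toom}; see also \cite{SST} for this form of the geometric condition.

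\begin{theorem}[Toom]
\label{Th:Toom}
Let $S=\{0,1\}$, let $A_1,\ldots,A_k$ be nonempty subsets of $N(0)$ whose convex hulls have empty intersection, and let $\psi(\omega)=1$ if and only if $\omega\equiv1$ on some $A_i$. For every $\delta>0$ there is $\eps>0$ such that each $\eps$-perturbation of $\psi$ with $\sigma(0)\equiv1$ satisfies $\PP(\sigma_x(m)=0)\le\delta$ for all $x$ and $m$.
\end{theorem}

The second one is due to G\'acs \cite{G86}; see also \cite{G01}. It is needed only for the case $d=1$ of Theorem \ref{Th:crystal}.

\begin{theorem}[G\'acs]
\label{Th:Gacs}
Let $d=1$. There are an alphabet $S$, a rule $\phi$, a map $b:S\to\{0,1\}$ and two configurations $s^0,s^1$ with the following property. For every $\delta>0$ there is $\eps>0$ such that, for $i=0,1$, each $\eps$-perturbation of $\phi$ with $\sigma(0)=s^i$ satisfies $\PP(b(\sigma_x(m))\ne i)\le\delta$ for all $x$ and $m$.
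\end{theorem}

\section{Simulation of cellular automata}

In this section we assume Hypothesis \ref{hyp1}, and we fix an admissible rule $\phi$ with alphabet $S$.

\subsection{Coding the symbols}

A symbol $s$ will be stored as a value $a_s$ of the slow coordinate $v$. To leading order in $1/\beta$, a particle carrying $s$ then moves along $y(t)=e^{-t}a_s$. So the central particle of a pattern $\omega$ feels the force
\[
\Psi_\omega(t)=\sum_{j=1}^d\Big(W'\big(e^{-t}(a_{\omega_{e_j}}-a_{\omega_0})\big)-W'\big(e^{-t}(a_{\omega_0}-a_{\omega_{-e_j}})\big)\Big).
\]
We set $J_\omega=\int_0^1e^t\Psi_\omega(t)\,dt$. As in the reduction of automata to totalistic ones \cite{AC}, we want this single number to identify the neighbors.

\begin{lemma}
\label{Le:code}
There are distinct numbers $a_s\in[-1,1]$, $s\in S$, and $\Delta\in(0,1]$ such that $|J_\omega-J_{\omega'}|\ge\Delta$ whenever $\omega$, $\omega'$ have the same center and are not equivalent.
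\end{lemma}
\begin{proof}
As $a\to0$ we have
\[
\int_0^1e^t\big(W'(e^{-t}a)-W'(0)\big)dt=c_1a+c_2a^2+O(|a|^3),
\]
where $c_1=W''(0)$ and $c_2=(1-e^{-1})W'''(0)/2$ do not vanish. Fix algebraically independent real numbers $b_s$, $s\in S$, and take $a_s=\varrho b_s$ with $\varrho>0$.

Let $\omega,\omega'$ be inequivalent patterns with center $s$. Denote by $n_i^+$ (resp.\ $n_i^-$) the number of occurrences of the symbol $i$ at $e_1,\ldots,e_d$ (resp.\ $-e_1,\ldots,-e_d$) in $\omega$, minus the same number for $\omega'$. Since $\sum_in_i^\pm=0$, the numbers $n_i^\pm$ with $i\ne s$ do not all vanish. Moreover,
\[
J_\omega-J_{\omega'}=c_1\varrho\sum_{i\ne s}(n_i^++n_i^-)(b_i-b_s)+c_2\varrho^2\sum_{i\ne s}(n_i^+-n_i^-)(b_i-b_s)^2+O(\varrho^3).
\]
At least one of the two sums is a nontrivial polynomial in the $b_i$ with integer coefficients, hence it is not zero. Therefore $J_\omega\ne J_{\omega'}$ for small $\varrho$. There are finitely many pairs of patterns, and the statement follows.
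\end{proof}

We set
\[
\kappa=\frac{\Delta}{100},\qquad\eta=\frac\kappa\beta,\qquad c_\omega=e^{-1}\Big(a_{\omega_0}+\frac{J_\omega}{\beta}\Big),
\]
and we introduce the rectangles
\[
D_s=\{(v,r):|v-a_s|\le\eta,\ |r|\le25\},\qquad s\in S.
\]
Now we fix $\gamma_0\ge3$ so large that, for all $\gamma\ge\gamma_0$, the rectangles are pairwise disjoint and
\begin{gather}
\label{g1}
\beta\ge\max\{2M,16dL\},\qquad 25e^{-\lambda/2}+\frac{M}{\beta\lambda}\le\frac\eta{10},\qquad\frac{4dL(26+2M)}{\beta^2}\le\eta,\\
\label{g2}
|c_\omega-c_{\omega'}|\ge36\eta\quad\mbox{if $\omega$, $\omega'$ are not equivalent.}
\end{gather}
Conditions \eqref{g1} can be met because $\eta$ is a constant multiple of $1/\beta$. Condition \eqref{g2} follows from Lemma \ref{Le:code} and $100/e>36$ if the centers coincide, and it holds for large $\beta$ otherwise. From now on $\gamma\ge\gamma_0$ is fixed.

\subsection{Kicks produced by a sinusoidal force}

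For a continuous function $u$ whose support is bounded from below, we define the Abel transform
\[
\A u(y)=\int_\R u(y-\tau^2/2)\,d\tau=\sqrt2\int_0^\infty\frac{u(y-\tau)}{\sqrt\tau}\,d\tau.
\]
Polar coordinates in $\R^2$ give Abel's formula
\begin{equation}
\label{abel}
\A^2u(y)=2\pi\int_{-\infty}^yu(\tau)\,d\tau.
\end{equation}

Let $K\in C_c^\infty((-11,11))$ satisfy $|K|\le12$, and set $g=(2\pi)^{-1}\A K'$. Then $g$ vanishes on $(-\infty,-11]$, and $g$ and all its derivatives are bounded and vanish at infinity. By \eqref{abel}, $\A g=K$. Given $h\in(0,1/100]$ and $\theta>0$, we set $t_*=1-h$, $A=(2\pi\theta)^{-2}$ and
\begin{equation}
\label{VF}
U(q)=-\frac{\beta}{2\pi\theta}\,\A K(q-A),\qquad X(t)=A\cos2\pi(t-t_*),\qquad F=\ddot X+\gamma\dot X+\lambda X.
\end{equation}
Hypothesis \ref{hyp2} is satisfied, and
\begin{equation}
\label{k}
k_x(t):=-\frac1\beta U'(q_x(t))=\frac1\theta\,g\big(y_x(t)-(A-X(t))\big).
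\end{equation}

The next statements are pathwise. We write them for the period $[0,1]$, and by periodicity they hold in every period. Given a $\kappa$-disturbed solution, we denote by $\tilde z_x=(\tilde v_x,\tilde r_x)$ the right-hand side of \eqref{mild} with $H_x$ replaced by $G_x$. Here $G_x$ is still the force along the true solution. We set $\tilde y_x=\tilde v_x+\tilde r_x$, so that $\frac{d}{dt}\tilde y_x=-\tilde v_x-\lambda\tilde r_x$, and
\[
y_x^*=\tilde y_x(t_*),\qquad Z_x=1+\|z_x(0)\|+\xi_{x,0}.
\]

\begin{proposition}
\label{Pr:kick}
Given $K$, $h$ as above and $\delta_0>0$, there is $\theta>0$, independent of $T$, such that every $\kappa$-disturbed solution has the following properties at each site $x$:
\begin{enumerate}[\rm (a)]
\item $\|z_x(1)-\tilde z_x(1)-K(y_x^*)(e^{-h},-e^{-\lambda h})\|\le\delta_0Z_x$;
\item if $Z_x\le27$, then $z_x=\tilde z_x$ on $[0,1-2h]$.
\end{enumerate}
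\end{proposition}
\begin{proof}
We drop the index $x$. The constants in this proof do not depend on $\theta$, on $T$ or on the solution.

\vspace{2mm}
\noindent{\em Step 1: large values of $Z$.}
Let $Y=\max_{[0,1]}|y|$ and $I=\int_0^1|k|\,dt$. Since $1-\cos2\pi\tau\ge8\tau^2$ for $|\tau|\le1/2$, we have
\[
A-X(t)\ge\frac{2}{\pi^2\theta^2}\,\dist(t-t_*,\Z)^2.
\]
Recalling that $g$ vanishes on $(-\infty,-11]$, for $t\in[0,1]$ we get from \eqref{k}
\begin{equation}
\label{window}
k(t)\ne0\quad\Longrightarrow\quad\dist(t-t_*,\Z)\le3\theta\sqrt{Y+11}.
\end{equation}
Hence $I\le6\|g\|_\infty\sqrt{Y+11}$. On the other hand, \eqref{mild}, \eqref{noise} and \eqref{g1} yield $\|\tilde z\|\le2Z$ and $\|z-\tilde z\|\le I$ on $[0,1]$, so that $Y\le4Z+2I$. It follows that there is $C_1\ge15$ such that
\[
Y+11\le C_1Z,\qquad I\le C_1\sqrt Z.
\]
The left-hand side of (a) does not exceed $C_1\sqrt Z+12$. Therefore there is $R\ge27$ such that (a) holds for all $\theta$ when $Z\ge R$.

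\vspace{2mm}
\noindent{\em Step 2: $Z\le R$.}
Set $\tau_0=3\sqrt{C_1R}$ and let $\theta\tau_0<h$. By \eqref{window}, in $[0,1]$ the function $k$ vanishes outside the interval $|t-t_*|\le\theta\tau_0$, which is contained in $(1-2h,1)$. This proves (b). For $t$ in that interval we have
\[
|y(t)-\tilde y(t)|=\bigg|\int_0^t\big(e^{-(t-\tau)}-e^{-\lambda(t-\tau)}\big)k(\tau)\,d\tau\bigg|\le2\beta\theta\tau_0I
\]
and $|\tilde y(t)-y^*|\le2R(1+\lambda)\theta\tau_0$. Thus $y(t)=y^*+O(\theta)$ there. Moreover, $A-X(t_*+\theta\tau)=\tau^2/2+O(\theta^2)$ for $|\tau|\le\tau_0$. Since $g$ is bounded and Lipschitz continuous, for $c\in\{1,\lambda\}$ we obtain
\[
\int_0^1e^{-c(1-t)}k(t)\,dt=e^{-ch}\int_{-\tau_0}^{\tau_0}g(y^*-\tau^2/2)\,d\tau+O(\theta).
\]
The last integral equals $\A g(y^*)=K(y^*)$, because $\tau_0^2/2\ge4R+11\ge|y^*|+11$. By \eqref{mild}, statement (a) holds if $\theta$ is small enough.
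\end{proof}

\subsection{One period of the dynamics}

Let $h>0$ satisfy
\begin{equation}
\label{h}
(22+\lambda)h\le\eta/5,
\end{equation}
and set $\rho=Mh^2$. Then $h\le1/100$, $\lambda h\le1/2$, $3h\le\eta$ and $\rho\le\eta$.

Define a step function $f_0$ by $f_0(y)=a_{\phi(\omega)}$, where $c_\omega$ is the point of $\{c_{\omega'}:\omega'\in S^{N(0)}\}$ nearest to $y$. By \eqref{g2} and admissibility, $f_0$ is well defined outside the set $\Theta$ of the midpoints between consecutive points $c_\omega$. Let $f$ be the convolution of $f_0$ with a smooth probability density supported in $[-\rho,\rho]$. Then $|f|\le1$, and
\begin{equation}
\label{f}
\begin{aligned}
&f(y)\in\{a_s:s\in S\}&&\mbox{if }\dist(y,\Theta)\ge\rho,\\
&f(y)=a_{\phi(\omega)}&&\mbox{if }|y-c_\omega|\le5\eta.
\end{aligned}
\end{equation}
We take $K(y)=\chi(y)(f(y)-y)$, where $\chi\in C_c^\infty((-11,11))$, $0\le\chi\le1$ and $\chi=1$ on $[-10,10]$. Finally, we let $\theta$ be given by Proposition \ref{Pr:kick} with $\delta_0=\eta/100$, and we define $V$ and $F$ by \eqref{VF}. The only parameter still free is $h$.

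\begin{lemma}
\label{Le:step}
Every $\kappa$-disturbed solution has the following properties.
\begin{enumerate}[\rm (a)]
\item $\|z_x(1)\|\le\frac25\|z_x(0)\|+13+3\xi_{x,0}$.
\item If $\|z_x(0)\|\le25$ and $\xi_{x,0}\le\eta/20$, then $|v_x(1)-f(y_x^*)|\le\eta$ and $|r_x(1)|\le25$.
\item If $z_{x+e}(0)\in D_{\omega_e}$ and $\xi_{x+e,0}\le\eta/20$ for some pattern $\omega$ and all $e\in N(0)$, then $z_x(1)\in D_{\phi(\omega)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a). We have $\|\tilde z_x(1)\|\le e^{-1}\|z_x(0)\|+1/2+2\xi_{x,0}$. The statement follows from Proposition \ref{Pr:kick}(a), since $|K|\le12$ and $\delta_0\le1/100$.

\vspace{2mm}
(b). For $t\in[t_*,1]$, estimates \eqref{noise} and \eqref{g1} give
\begin{equation}
\label{rsmall}
|\tilde r_x(t)|\le25e^{-\lambda/2}+\frac M{\beta\lambda}+\frac\eta{10}\le\frac\eta5,\qquad|\tilde v_x(t)|\le25e^{-0.99}+\frac12+\frac\eta{10}\le9.8.
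\end{equation}
Hence $|y_x^*|\le10$, so that $y_x^*+K(y_x^*)=f(y_x^*)$. Moreover, $|\tilde y_x(1)-y_x^*|\le(10+\lambda)h$. Since $\tilde v_x(1)=\tilde y_x(1)-\tilde r_x(1)$ and $Z_x\le27$, Proposition \ref{Pr:kick}(a) and \eqref{h} yield
\[
|v_x(1)-f(y_x^*)|\le\frac\eta5+(10+\lambda)h+12h+27\delta_0\le\eta.
\]
In the same way, $|r_x(1)|\le\eta/5+12+27\delta_0\le25$.

\vspace{2mm}
(c). By Proposition \ref{Pr:kick}(b), for $e\in N(0)$ and $t\le1-2h$ we have
\[
|y_{x+e}(t)-e^{-t}a_{\omega_e}|\le25e^{-\lambda t}+\eta+\frac{2M}\beta+\frac\eta5\le25e^{-\lambda t}+\frac{2M+1}\beta.
\]
By \eqref{lip},
\[
\int_0^{1-2h}|\Sp_x(y(t))-\Psi_\omega(t)|\,dt\le\frac{4dL(26+2M)}\beta.
\]
Now we compare the formula for $\tilde v_x(t_*)$ with
\[
c_\omega=e^{-1}a_{\omega_0}+\frac1\beta\int_0^1e^{-(1-t)}\Psi_\omega(t)\,dt.
\]
The initial terms differ by at most $\eta+h$. In the integrals, replacing $t_*$ by $1$ in the kernel and discarding the times larger than $1-2h$ costs at most $4Mh/\beta\le2h$. The disturbance contributes at most $\kappa/\beta=\eta$, and the noise at most $\eta/10$. Using \eqref{g1} and \eqref{rsmall} we get
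\[
|y_x^*-c_\omega|\le(\eta+h)+2h+\frac{4dL(26+2M)}{\beta^2}+\eta+\frac\eta{10}+\frac\eta5\le5\eta.
\]
By \eqref{f}, $f(y_x^*)=a_{\phi(\omega)}$, and the statement follows from (b).
\end{proof}

\subsection{The error estimate}

Given a solution, we set $\sigma_x(m)=s$ if $z_x(m)\in D_s$. If $z_x(m)$ lies in none of the rectangles, we let $\sigma_x(m)$ be a fixed default symbol. A point $(x,m)$ with $m\ge1$ is a \emph{fault} if
\[
z_x(m)\notin D_{\phi(\sigma(m-1))_x}.
\]
Every error of $\sigma$ is a fault.

\begin{theorem}
\label{Th:sim}
Let Hypothesis \ref{hyp1} hold, let $\phi$ be an admissible rule, and let $\kappa$, $\gamma_0$ be as above. For every $\gamma\ge\gamma_0$ and $\eps\in(0,1)$ there is $T_0>0$ with the following property. For every $T_1\in(0,T_0)$ there are $V$ and $F$, satisfying Hypothesis \ref{hyp2}, such that
\[
\PP(\mbox{every point of $\Lambda$ is a fault})\le\eps^{|\Lambda|}
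\]
for all $T\in[T_1,T_0]$, all $\kappa$-disturbed solutions with $z_x(0)\in\bigcup_sD_s$ for each $x$, and all finite sets $\Lambda$. In particular, $\sigma$ is an $\eps$-perturbation of $\phi$.
\end{theorem}
\begin{proof}
Set $\ell=2(2d+1)$ and $C_0=\E\exp(\sup_{t\le1}|B_0(t)-B_0(0)|)$. Choose $\alpha>0$ such that $\ell(6\alpha^{1/3})^{1/\ell}\le\eps$, and then $T_0$ such that
\begin{equation}
\label{T0}
C_0e^{-\eta/(20\nu)}\le\alpha,\qquad 0<T\le T_0.
\end{equation}
Given $T_1$, choose $h$ satisfying \eqref{h} and
\begin{equation}
\label{h2}
4M|\Theta|\sqrt{h/(\gamma T_1)}\le\alpha.
\end{equation}
This is possible because $\Theta$ does not depend on $h$. Now $V$ and $F$ are determined.

For $m\ge0$, consider the linear equation obtained by setting $H_x=0$ in \eqref{mild}. Start it at time $m+1-2h$ from the true state of the particle $x$, drive it by $B_x$, and denote by $\hat y_{x,m}$ the value of $v+r$ at time $m+1-h$. We say that $(x,m)$ is
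\begin{itemize}
\item \emph{loud}, if $\xi_{x,m}>\eta/20$;
\item \emph{large}, if $\|z_x(m)\|>25$;
\item \emph{undecided}, if $\dist(\hat y_{x,m},\Theta)\le2\rho$.
\end{itemize}
A point of any of these three types is \emph{bad}. We claim that, for each type, the probability that all the points of a finite set $\Gamma$ are of that type is at most $\alpha^{|\Gamma|}$. For loud points this follows from independence, the Markov inequality and \eqref{T0}.

\vspace{2mm}
\noindent{\em Step 1: large points.}
There are none at time $0$. For $m\ge1$, iterating Lemma \ref{Le:step}(a) we get
\[
\|z_x(m)\|\le23+3\sum_{j=0}^{m-1}(2/5)^{m-1-j}\xi_{x,j}.
\]
If all the points of $\Gamma$ are large, summing over $\Gamma$ we obtain $\sum_{x,j}w_{x,j}\xi_{x,j}\ge\frac25|\Gamma|$, where
\[
w_{x,j}=\frac35\sum_{m>j,\ (x,m)\in\Gamma}(2/5)^{m-1-j}.
\]
We have $0\le w_{x,j}\le1$ and $\sum w_{x,j}\le|\Gamma|$. By independence and the Jensen inequality,
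\[
\E\exp\Big(\frac1\nu\sum_{x,j}w_{x,j}\xi_{x,j}\Big)\le\prod_{x,j}C_0^{w_{x,j}}\le C_0^{|\Gamma|}.
\]
So the probability is at most $(C_0e^{-2/(5\nu)})^{|\Gamma|}\le\alpha^{|\Gamma|}$.

\vspace{2mm}
\noindent{\em Step 2: undecided points.}
Since $\lambda h\le1/2$, we have
\begin{equation}
\label{kernel}
\beta\tau/2\le e^{-\tau}-e^{-\lambda\tau}\le\beta\tau,\qquad0\le\tau\le h.
\end{equation}
Conditionally on $\F_{m+1-2h}$, the variables $\hat y_{x,m}$, $x\in\Z^d$, are independent and Gaussian, with variance
\[
\nu^2\int_0^h(e^{-\tau}-e^{-\lambda\tau})^2d\tau\ge\frac{\gamma Th^3}6.
\]
Their conditional densities are therefore bounded by $(\gamma T_1h^3)^{-1/2}$. The $2\rho$-neighborhood of $\Theta$ has measure at most $4Mh^2|\Theta|$. By \eqref{h2}, the conditional probability that $j$ given points at time $m$ are undecided is at most $\alpha^j$. The events concerning earlier times belong to $\F_{m+1-2h}$, and the claim follows by successive conditioning.

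\vspace{2mm}
\noindent{\em Step 3: every fault is close to a bad point.}
Assume that $(x,m)$ is not bad, and let $y_x^*$ refer to the period $[m,m+1]$. By Proposition \ref{Pr:kick}(b), $z_x=\tilde z_x$ at time $m+1-2h$. Hence $y_x^*$ and $\hat y_{x,m}$ differ only by the contribution of $G_x$ during a time $h$, and \eqref{kernel} gives
\[
|y_x^*-\hat y_{x,m}|\le Mh^2/2\le\rho.
\]
Thus $\dist(y_x^*,\Theta)\ge\rho$. By \eqref{f} and Lemma \ref{Le:step}(b), $z_x(m+1)$ lies in one of the rectangles, whatever the neighbors of $x$ do.

Now let $m\ge1$, and assume that there are no bad points in $N(x)\times\{m-2,m-1\}$, negative times being ignored. At time $m-1$ all the particles of $N(x)$ lie in rectangles, by the argument above if $m\ge2$ and by assumption if $m=1$. None of the points of $N(x)\times\{m-1\}$ is loud. By Lemma \ref{Le:step}(c), $(x,m)$ is not a fault.

\vspace{2mm}
\noindent{\em Step 4: conclusion.}
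If all the points of a nonempty finite set $\Gamma$ are bad, at least one third of them are of the same type. By the claim, this has probability at most $3\cdot2^{|\Gamma|}\alpha^{|\Gamma|/3}\le(6\alpha^{1/3})^{|\Gamma|}$.

If all the points of $\Lambda$ are faults, Step 3 allows us to assign to each of them a bad point, among at most $\ell$ candidates. There are at most $\ell^{|\Lambda|}$ assignments. Each point is a candidate for at most $\ell$ faults, so the range of an assignment has at least $|\Lambda|/\ell$ elements. The probability is therefore at most $\ell^{|\Lambda|}(6\alpha^{1/3})^{|\Lambda|/\ell}\le\eps^{|\Lambda|}$.
\end{proof}

\begin{remark}
{\rm The proof is local. It applies, with the same constants, if $\Z^d$ is replaced by a discrete torus of side at least $3$.}
\end{remark}

\section{Asymptotic behavior}

\subsection{Subharmonic oscillations}

We now combine Theorem \ref{Th:sim} with the theorems of Toom and G\'acs. The passage from a stable memory to a stable cycle follows \cite{BGHJM,MZYZ}.

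\begin{theorem}
\label{Th:crystal}
Let Hypothesis \ref{hyp1} hold, and let $d\ge1$, $n\ge2$. There are $\gamma_0,\kappa>0$ such that, for every $\gamma\ge\gamma_0$ and $\delta\in(0,1/2)$, there is $T_0>0$ with the following property. For every $T_1\in(0,T_0)$ there are $V$ and $F$ satisfying Hypothesis \ref{hyp2}, pairwise disjoint compact sets $\D_0,\ldots,\D_{n-1}\subset\R^2$, and congruent rectangles $R_x\subset\D_0$, $x\in\Z^d$, with nonempty interior, such that for all $T\in[T_1,T_0]$:
\begin{enumerate}[\rm (i)]
\item every $\kappa$-disturbed solution with $z_x(0)\in R_x$ for each $x$ satisfies
\[
\PP\big(z_x(m)\in\D_{m\,{\rm mod}\,n}\big)\ge1-\delta,\qquad x\in\Z^d,\;\,m\ge0;
\]
\item equation \eqref{L} has an $n$-periodic evolution system of measures $\{\mu_t\}$ such that $\mu_j(z_x\in\D_j)\ge1-\delta$ for all $x$ and $j=0,\ldots,n-1$. In particular, $\mu_0,\ldots,\mu_{n-1}$ are distinct.
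\end{enumerate}
If $d\ge2$ we may take $R_x=\D_0$ for every $x$.
\end{theorem}
\begin{proof}
{\em Step 1: statement (i) for $d\ge2$.}
Let $S=\Z/n\Z$ and define the admissible rule
\[
\phi(\omega)=\left\{\begin{array}{ll}\omega_{e_1}+1,&\mbox{if }\omega_{e_1}=\cdots=\omega_{e_d},\\[1mm]\omega_0+1,&\mbox{otherwise.}\end{array}\right.
\]
Let $\psi$ be the rule of Theorem \ref{Th:Toom} associated to the sets $\{0,e_1\},\ldots,\{0,e_d\}$ and $\{e_1,\ldots,e_d\}$. The convex hulls of the first $d$ sets meet only at $0$, which does not belong to the convex hull of the last one. Let $\eps\le\delta/2$ be given by Theorem \ref{Th:Toom}, with $\delta/2$ in place of $\delta$. We apply Theorem \ref{Th:sim} to $\phi$ and $\eps$, and we set $\D_j=D_j$, $R_x=D_0$.

Let $\zeta_x(m)$ be the indicator of the event $\sigma_x(m)=m\ {\rm mod}\ n$. From the definition of $\phi$ we see that $\zeta_x(m)\ge\psi(\zeta(m-1))_x$ unless $(x,m)$ is a fault. Define $\zeta'(0)\equiv1$, and
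\[
\zeta'_x(m)=\left\{\begin{array}{ll}0,&\mbox{if $(x,m)$ is a fault,}\\[1mm]\psi(\zeta'(m-1))_x,&\mbox{otherwise.}\end{array}\right.
\]
Then $\zeta'$ is an $\eps$-perturbation of $\psi$, and $\zeta\ge\zeta'$ because $\psi$ is monotone. Hence $\PP(\zeta_x(m)=0)\le\delta/2$. If $\zeta_x(m)=1$ and $(x,m)$ is not a fault, then $z_x(m)\in\D_{m\,{\rm mod}\,n}$. Statement (i) follows.

\vspace{2mm}
\noindent{\em Step 2: statement (i) for $d=1$.}
Let $S,\phi,b,s^0,s^1$ be as in Theorem \ref{Th:Gacs}, and let $\eps\le\delta/2$ be given by that theorem with $\delta/(2n)$ in place of $\delta$. We consider configurations made of $n$ tracks $\sigma^{(i)}\in S^\Z$, $i\in\Z/n\Z$, and the rule $\phi_n$ with alphabet $S^n$ defined by
\[
\phi_n(\sigma)^{(i)}=\phi(\sigma^{(i-1)}).
\]
We apply Theorem \ref{Th:sim} to $\phi_n$ and $\eps$. Let $\D_j$ be the union of the rectangles of those symbols for which $b=1$ on the track $j$ and $b=0$ on the other tracks. Let $R_x$ be the rectangle of the symbol with $s^1_x$ on the track $0$ and $s^0_x$ on the other tracks.

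For each $i$, the sequence $m\mapsto\sigma^{(i+m)}(m)$ is an $\eps$-perturbation of $\phi$. It starts from $s^1$ if $i=0$, and from $s^0$ otherwise. Adding the probabilities of a wrong bit on each track and the probability of a fault, we get $\PP(z_x(m)\notin\D_{m\,{\rm mod}\,n})\le\delta/2+\eps\le\delta$.

\vspace{2mm}
\noindent{\em Step 3: statement (ii).}
Take a solution of \eqref{L} with a deterministic datum as in (i). By \eqref{moment}, the laws of $z(kn)$, $k\ge0$, are tight. Let $\mu_0$ be a weak limit point of their Ces\`aro averages, and let $\mu_t$ be the law at time $t$ of the solution with initial law $\mu_0$. By the Feller property, $\mu_n=\mu_0$, so that $\{\mu_t\}$ extends to an $n$-periodic evolution system. For the same reason $\mu_j$ is a limit of averages of the laws of $z(kn+j)$. Since $\D_j$ is closed, (i) gives $\mu_j(z_x\in\D_j)\ge1-\delta$. The measures are distinct because the sets $\D_j$ are disjoint and $\delta<1/2$.
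\end{proof}

\subsection{High temperatures}

By \eqref{g1}, the next theorem applies to all the systems constructed above.

\begin{theorem}
\label{Th:high}
Let Hypotheses \ref{hyp1}(i) and \ref{hyp2} hold, with $\beta\ge16dL$. There is $T_2>0$ such that, for $T\ge T_2$, equation \eqref{L} has exactly one evolution system of measures $\{\mu_t\}$ with integer period, and this system has period $1$. If $z$ has a bounded initial datum, and $z'$ is the solution with initial law $\mu_0$ and the same noise, then
\[
\sup_x\E\|z_x(m)-z'_x(m)\|\le C(2/3)^m,\qquad m\ge0,
\]
for some $C>0$.
\end{theorem}
\begin{proof}
Let $z,z'$ be two solutions with the same noise. Set $\delta_x=|v_x-v_x'|+|r_x-r_x'|$ and $\mathcal E(t)=\sup_x\E\,\delta_x(t)$, and assume that $\mathcal E(0)<\infty$. By \eqref{mild}, $\mathcal E$ is bounded and
\begin{equation}
\label{diff}
\delta_x(t)\le e^{-t}\delta_x(0)+\frac2\beta\int_0^te^{-(t-\tau)}\big(\Xi_x\delta_x+|\Sp_x(q)-\Sp_x(q')|\big)d\tau,
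\end{equation}
where $\Xi_x=\int_0^1|U''(uq_x+(1-u)q_x')|\,du$. We bound $\Xi_x$ by $\|U''\|_\infty$, we use \eqref{lip} and we iterate \eqref{diff}. The remainder vanishes in $L^1(\PP)$ because $\mathcal E$ is bounded. We obtain
\begin{equation}
\label{gron}
\delta_x(t)\le\sum_{x'}w(x-x')\delta_{x'}(0),\qquad0\le t\le1,
\end{equation}
for a nonnegative deterministic $w\in\ell^1(\Z^d)$, independent of $T$.

By \eqref{mild}, $uq_x(t)+(1-u)q_x'(t)$ is the sum of three terms. The first one is $\F_0$-measurable. The second one is bounded by a constant independent of $T$. The third one is $N_x^1(t)-N_x^\lambda(t)$, which is Gaussian and independent of $\F_0$, and whose variance is a positive multiple of $T$ for $t>0$. Since $U''$ is bounded and vanishes at infinity, dominated convergence yields
\[
\E\bigg(\int_0^1\Xi_x\,dt\ \Big|\ \F_0\bigg)\le\alpha(T),
\]
where $\alpha(T)$ is deterministic, does not depend on the data, and vanishes as $T\to\infty$. Together with \eqref{gron}, this gives $\E\int_0^1\Xi_x\delta_x\,dt\le\alpha(T)\|w\|_1\mathcal E(0)$. Taking expectations in \eqref{diff} we get, for $t\le1$,
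\[
e^t\mathcal E(t)\le\big(1+2e\,\alpha(T)\|w\|_1\big)\mathcal E(0)+\frac{8dL}\beta\int_0^te^\tau\mathcal E(\tau)\,d\tau.
\]
Since $8dL/\beta\le1/2$ and $e^{-1/2}<2/3$, the Gronwall Lemma shows that $\mathcal E(1)\le\frac23\mathcal E(0)$ for large $T$. By periodicity, $\mathcal E(m)\le(2/3)^m\mathcal E(0)$.

A $1$-periodic evolution system exists, by the argument in Step 3 of the proof of Theorem \ref{Th:crystal}. If $\{\mu_t\}$ is any $n$-periodic system, then \eqref{moment} gives, for all $R>0$ and $k\ge1$,
\[
\int\min\{\|z_x\|,R\}\,d\mu_0\le\int\min\{e^{-kn}\|z_x\|,R\}\,d\mu_0+C.
\]
Letting $k\to\infty$ and then $R\to\infty$, we get $\sup_x\int\|z_x\|\,d\mu_0\le C$. So the estimate on $\mathcal E$ applies to any two such systems, and to such a system and a bounded datum. The statement follows.
\end{proof}

\subsection{The error rate does not vanish with the temperature}

In Theorem \ref{Th:sim} we make $\eps$ small by changing the potential as well as the temperature. The next proposition shows that lowering the temperature is not enough. It applies to the rule used in Step 1 of the proof of Theorem \ref{Th:crystal}, which for $d=n=2$ is the $\pi$-Toom rule of \cite{MZYZ}.

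\begin{proposition}
\label{Pr:floor}
Let Hypotheses \ref{hyp1}(i) and \ref{hyp2} hold, and let $\phi$ be a rule that fixes no constant configuration. There is $c>0$, independent of $T$, with the following property. Let $\Sigma:\R^2\to S$ be a Borel map, and consider a solution of \eqref{L} with $T>0$ and a deterministic initial datum. If $\sigma_x(m)=\Sigma(q_x(m),p_x(m))$ is an $\eps$-perturbation of $\phi$, then $\eps\ge c$.
\end{proposition}
\begin{proof}
We denote by $C$ constants independent of $T$, and by $C_T$ constants that may depend on $T$.

In the coordinates $(v,r)$, the period map of $\ddot q+\gamma\dot q+V'(q)=F$ is a bounded continuous perturbation of a linear contraction. By the Brouwer Theorem there is a $1$-periodic solution $(\bar q,\bar p)$. Set
\[
\zeta_x=(\zeta_x^1,\zeta_x^2)=(2\gamma T)^{-1/2}(q_x-\bar q,\,p_x-\bar p).
\]
Then $d\zeta_x^1=\zeta_x^2\,dt$ and $d\zeta_x^2=u_x\,dt+dB_x$. Since $\Sp_x$ is bounded, Lipschitz continuous and vanishes on constant configurations, the drift satisfies
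\begin{equation}
\label{drift}
|u_x|\le C\sum_{x'\in N(x)}|\zeta_{x'}|,\qquad|u_x|\le C|\zeta_x|+C_T.
\end{equation}
There is a Borel subset $Q$ of the unit disc, with area at least $\pi/|S|$, on which $\zeta\mapsto\Sigma((\bar q(0),\bar p(0))+\sqrt{2\gamma T}\zeta)$ is constant.

Let $\Gamma=\{1,\ldots,k\}^d$, $k\ge3$, and start from any configuration with $\zeta_x(0)\in Q$ for $x\in\Gamma$. Set $E_x=\{\zeta_x(1)\in Q\}$ and $E=\bigcap_{x\in\Gamma}E_x$. Let $\PP'$ be the law of the system in which $u_x$ is suppressed for $x\in\Gamma$, and let $B'_x$ be its driving Brownian motions. Under $\PP'$ the processes $\zeta_x$, $x\in\Gamma$, are independent and Gaussian, and $\PP'(E_x)\ge c_0$ with $c_0>0$ depending only on $|S|$. The second bound in \eqref{drift} allows us to use the Girsanov Theorem \cite[Sect.~3.5]{KS}. It gives, on the time interval $[0,1]$,
\[
\frac{d\PP}{d\PP'}=\exp\sum_{x\in\Gamma}Y_x,\qquad Y_x=\int_0^1u_x\,dB'_x-\frac12\int_0^1u_x^2\,dt.
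\]
By the Jensen inequality,
\[
\log\PP(E)\ge k^d\log c_0-\sum_{x\in\Gamma}\E'(|Y_x|\mid E).
\]
Let $\E'_x$ be the expectation under $\PP'$ conditioned on all the events $E_{x'}$, $x'\in\Gamma\setminus\{x\}$. After this conditioning $B'_x$ is still a Brownian motion, in the filtration enlarged by the other driving motions. Hence
\[
\E'(|Y_x|\mid E)\le c_0^{-1}\E'_x|Y_x|\le c_0^{-1}\Big(1+\E'_x\int_0^1u_x^2\,dt\Big).
\]
By independence, the conditioning multiplies the second moments of each $\zeta_{x'}$, $x'\in\Gamma$, by at most $c_0^{-1}$. By \eqref{drift}, the right-hand side is thus at most $C$ if $N(x)\subset\Gamma$, and at most $C_T$ otherwise. Therefore
\[
\PP(E)\ge\exp(-Ck^d-C_Tk^{d-1}).
\]

Now consider the solution in the statement. Again by the Girsanov Theorem, with some probability $\alpha_k>0$ it satisfies $\zeta_x(1)\in Q$ for all $x\in\Gamma$. If the same happens at the times $2,\ldots,m+1$, then $\sigma$ is constant on $\Gamma\times\{1,\ldots,m+1\}$. In this case all the points $(x,j)$ with $N(x)\subset\Gamma$ and $2\le j\le m+1$ are errors. By the Markov property and \eqref{err},
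\[
\eps^{m(k-2)^d}\ge\alpha_k\exp\big(-m(Ck^d+C_Tk^{d-1})\big).
\]
Letting $m\to\infty$ and then $k\to\infty$ we get $\eps\ge e^{-C}$.
\end{proof}

\section{Examples}

\subsection{Sinusoidal coupling with a phase shift}

Let $W(a)=-\cos(a-\vartheta)$. Then $W''(0)=\cos\vartheta$ and $W'''(0)=\sin\vartheta$, so that Hypothesis \ref{hyp1} holds whenever $\vartheta$ is not a multiple of $\pi/2$. By Theorems \ref{Th:crystal} and \ref{Th:high}, for all $d\ge1$, $n\ge2$ and large $\gamma$ there are $V$ and $F$ such that the lattice has a subharmonic response of order $n$ in an interval of temperatures, and synchronizes with the force at high temperature.

\subsection{Springs of Fermi--Pasta--Ulam type}

The potential $a^2/2+ca^3$ with $c\ne0$, the Toda potential $e^{-a}+a$ and the Morse potential $(1-e^{-a})^2$ satisfy Hypothesis \ref{hyp1}(ii). Our results apply to every smooth $W$ that coincides with one of them near $0$ and has bounded first and second derivatives.

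\subsection{Arbitrary friction}

Let the friction $\gamma>0$ be given, and let $W$ satisfy Hypothesis \ref{hyp1}. Consider \eqref{L} with the weak springs $P^{-2}W$ and with a sinusoidal force of period $P$. Measuring time in units of $P$, we obtain \eqref{L} with springs $W$, period $1$, friction $\gamma P$ and temperature $P^2T$, while $V$ and $F$ are multiplied by $P^2$. Hence Theorems \ref{Th:sim}, \ref{Th:crystal} and \ref{Th:high} hold for every friction $\gamma>0$, provided that $P\ge\gamma_0/\gamma$.

\end{document}
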